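# Total vacuum forces on semitransparent plates in Pöschl–Teller backgrounds: an Earnshaw theorem and a sharp trapping threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complete one-loop vacuum energy of repulsive Dirac-delta plates in the Pöschl–Teller background of index $\ell$, keeping the position-dependent self-energies that the relative $TGTG$ formula subtracts. For $\ell\ge1$, which includes the sine-Gordon and $\phi^4$ kinks, we prove that no plate can be trapped, whatever the number, couplings and positions of the others. The statement fails for every $\ell<1$. A rigid pair of identical plates is trapped by the sine-Gordon kink exactly when its separation exceeds a unique threshold $d_*$, with $2<\cosh d_*<3$. The total force between identical plates placed symmetrically about this kink changes sign once, although their interaction force is always attractive. We also renormalize the planar sine-Gordon problem in $3+1$ dimensions.

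## I. Introduction

A body that scatters a quantum field shifts its zero-point energy, and the dependence of this shift on position is a force [1]. In a homogeneous vacuum the self-energy of a rigid body is constant. All forces then come from the interaction energy, which the $TGTG$ determinant gives exactly [2]. In an inhomogeneous background the self-energy varies too. Jaffe and Scardicchio computed the resulting force on a single delta plate, for Pöschl–Teller potentials among others, and named it Casimir buoyancy [3].

Muñoz-Castañeda, Cavero-Peláez and Sancho-Garrido derived the relative $TGTG$ formula for two delta plates in the background of the sine-Gordon kink [4]. In the configurations of identical plates that they evaluate, the interaction pulls the plates together and draws the pair toward the kink. The large-separation law was obtained for a wider class of backgrounds in Ref. [5], and $\delta$–$\delta'$ plates were treated in Refs. [6, 7]. These works concern the interaction energy. Reference [4] leaves open the total force, its renormalization, and whether the kink can trap the plates.

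We address these questions for the fluctuation operators

$$K_\ell=-\frac{d^2}{dx^2}+U(x),\qquad U(x)=\ell^2-\ell(\ell+1)\operatorname{sech}^2x,\qquad \ell>0 .\tag{1}$$

The indices $\ell=1$ and $\ell=2$ correspond to the sine-Gordon and $\phi^4$ kinks [8]. We call a plate, or a rigid pair, *trapped* if the complete vacuum energy has a local minimum as a function of its position. We prove the following.

1. For $\ell\ge1$ and any number of plates, the energy is strictly concave in the coordinate $\int_0^a\operatorname{sech}^{2\ell}x\,dx$ of each plate, between its neighbours. No plate can be trapped, even if all the others are held fixed.
2. For every $\ell<1$, a plate of any coupling can be trapped by one fixed plate.
3. For $\ell=1$, no rigid pair of separation $d\le\log(2+\sqrt3)$ is trapped, whatever its couplings. A rigid pair with equal couplings $\lambda$ is trapped if and only if $d>d_*$, where
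$$2<\cosh d_*<2+\frac{\lambda}{\lambda+2}.\tag{2}$$
Letting $\lambda\to0$ shows that the width $\log(2+\sqrt3)$ is optimal.
4. For $\ell=1$ and identical plates at $\pm d/2$, the total force is attractive below a unique separation and repulsive above it.

These results hold in $1+1$ and $2+1$ dimensions, where the forces are finite, and in $3+1$ dimensions for every value of a Euclidean momentum cutoff.

The first result is an analogue of the Earnshaw theorem of Rahi, Kardar and Emig [9]. Their argument bounds the Laplacian of the energy and uses the homogeneity of the medium. It does not apply here, and the energy is in general not concave in the position itself. The new ingredient is a comparison principle in a coordinate built from the zero mode. The determinant representation of the energy is standard, and we take it from Refs. [3, 4].

Sections II–IV introduce the model, its Green function and the complete energy. Section V treats freely moving plates, Sec. VI a pair in the sine-Gordon background, and Sec. VII renormalization in $3+1$ dimensions. The longer estimates are in the appendices.

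## II. Scalar fluctuations, backgrounds and delta plates

We set $\hbar=c=1$ and measure lengths in units of the width of the background, which is held fixed. With $w=\ell\tanh x$,

$$U=w^2-w',\qquad K_\ell=\Big(-\frac d{dx}+w\Big)\Big(\frac d{dx}+w\Big)\ge0 .\tag{3}$$

The zero mode is $\psi_0=\operatorname{sech}^\ell x$, and the continuum begins at $\ell^2$.

We place $N$ plates at distinct points $a_j$, with couplings $0<\lambda_j<\infty$. The operator

$$K_\ell+\sum_{j=1}^N\lambda_j\delta(x-a_j)\tag{4}$$

is defined by its quadratic form on $H^1(\mathbb R)$ [10]. It is non-negative, so the fluctuation theory is stable. For $\ell=1$, Ref. [5] gives a sigma model with this fluctuation operator in which the plates feel no classical force.

## III. The background Green function

For Euclidean frequency $\xi>0$ put $\kappa=\sqrt{\ell^2+\xi^2}$. The kernel of $(K_\ell+\xi^2)^{-1}$ is

$$G(x,y)=\frac12\int_{|x-y|}^\infty dT\,e^{-\kappa T}P_\ell(Z),\qquad Z=1+\frac{\cosh T-\cosh(x-y)}{\cosh x\cosh y},\tag{5}$$

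where $P_\ell$ is the Legendre function. This is the Laplace transform of a Riemann function of classical type [11], and we verify it in Appendix A. On the diagonal,

$$g(x)\equiv G(x,x)=\int_0^\infty d\tau\,e^{-2\kappa\tau}\,\Phi(Y),\qquad Y=\operatorname{sech}^2x\,\sinh^2\tau,\tag{6}$$

with $\Phi(Y)=P_\ell(1+2Y)={}_2F_1(-\ell,\ell+1;1;-Y)$.

In Eq. (5) one has $1\le Z\le\cosh T$, and therefore $1\le P_\ell(Z)\le e^{\ell T}$. Also, $\Phi-1$ is $O(Y)$ at the origin and $O(Y^\ell)$ at infinity. Hence

$$0<G(x,y)\le\frac{e^{-(\kappa-\ell)|x-y|}}{2(\kappa-\ell)},\qquad 0<g(x)-\frac1{2\kappa}=O(\kappa^{-3})\quad(\kappa\to\infty),\tag{7}$$

uniformly in $x$.

The coordinate adapted to the zero mode is

$$v(x)=\int_0^x\psi_0^2\,dx',\qquad \partial_v^2=\psi_0^{-4}L,\qquad L=\partial_x^2+2w\,\partial_x .\tag{8}$$

Let $\theta=Y\partial_Y$. On functions of $Y$ one has $\partial_x=-2\tanh x\,\theta$, so

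$$L\Phi=-2\operatorname{sech}^2x\;\theta\Phi-4\tanh^2x\;(\ell-\theta)\theta\Phi .\tag{9}$$

The differentiation formulas of the hypergeometric function [12] give

$$\begin{aligned}\theta\Phi&=\ell(\ell+1)\,Y\,{}_2F_1(1-\ell,\ell+2;2;-Y),\\ (\ell-\theta)\theta\Phi&=(\ell-1)\ell(\ell+1)\,Y\,{}_2F_1(2-\ell,\ell+2;2;-Y).\end{aligned}\tag{10}$$

Both hypergeometric functions are positive, because Pfaff's transformation

$${}_2F_1(\alpha,\beta;2;-Y)=(1+Y)^{-\beta}\,{}_2F_1\Big(2-\alpha,\beta;2;\frac{Y}{1+Y}\Big)$$

turns them into series with positive terms. The expressions (10) grow at most polynomially of degree $\ell$, so Eq. (6) may be differentiated under the integral. We conclude that

$$Lg(x)<0\qquad\text{for all }x\in\mathbb R,\ \xi>0,\ \ell\ge1 .\tag{11}$$

## IV. The complete vacuum energy

The regularized energy shift caused by the plates is the frequency integral of $\log D$, where $D=\det[\delta_{ij}+\lambda_iG(a_i,a_j)]$ [3, 4]. We subtract only the self-energies that the plates would have in the homogeneous vacuum. These do not depend on position, so every force is retained in

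$$E=\int d\mu(\xi)\,\log\mathcal D(\xi),\qquad \mathcal D=\frac{D}{\prod_j(1+\lambda_j/2\kappa)} .\tag{12}$$

In one, two and three space dimensions, $d\mu$ is $d\xi/2\pi$, $\xi\,d\xi/4\pi$ and $\xi^2d\xi/4\pi^2$, respectively. In the last two cases $E$ is an energy per unit length or area.

We call a positive measure on $(0,\infty)$ *admissible* if it gives positive weight to every interval $(0,\varepsilon)$ and

$$\int_{\xi<1}(1+|\log\xi|)\,d\mu+\int_{\xi\ge1}\xi^{-3}\,d\mu<\infty .\tag{13}$$

The first two measures are admissible, and so is the third with a cutoff $\xi<\Lambda$. Sections V and VI hold for every admissible measure.

Writing $\Delta=D/\prod_j[1+\lambda_jg(a_j)]$, we have

$$E=\sum_j\int d\mu\,\log\frac{1+\lambda_jg(a_j)}{1+\lambda_j/2\kappa}+\int d\mu\,\log\Delta .\tag{14}$$

For $N=2$ and $\ell=1$, the last term is the interaction energy $E_{\rm int}$ of Ref. [4].

The energy is finite. At large $\xi$, Eq. (7) shows that the one-plate integrands are $O(\xi^{-3})$ and that $\log\Delta$ is exponentially small. At small $\xi$, Hadamard's inequality gives $1\le D\le\prod_j[1+\lambda_jg(a_j)]=O(\xi^{-2N})$.

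Two further facts will be used. First, let $E^{\rm hom}$ be the energy of the same configuration for $U\equiv\ell^2$. Since $U<\ell^2$, the matrix $G(a_i,a_j)$ dominates its homogeneous counterpart and has a larger trace. Thus $E>E^{\rm hom}$. By dominated convergence, $E\to E^{\rm hom}$ when the configuration is translated to infinity.

Second, if $\log\mathcal D$ is strictly concave in a parameter, so is $E$. The difference quotients are then monotone, so $E$ may be differentiated under the integral.

## V. Stability of freely moving plates

### A. Comparison principle

Let one plate have coupling $\lambda$ and position $a$, and let $\rho$ denote the set of the others. Write $g^\rho$ for the diagonal Green function in the presence of $\rho$. Taking a Schur complement gives

$$D=D^\rho\,[1+\lambda g^\rho(a)],\tag{15}$$

where $D^\rho$ does not depend on $a$.

Let $u_\pm$ be the positive solutions, in the presence of $\rho$, that decay at $\pm\infty$. Put $m_-=u_-'/u_-$ and $m_+=-u_+'/u_+$. Since $g^\rho\propto u_-u_+$, away from the plates

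$$g^\rho=\frac1{m_-+m_+},\qquad \frac{(g^\rho)'}{g^\rho}=m_--m_+,\qquad \frac{(g^\rho)''}{g^\rho}=2(U+\xi^2-m_-m_+).\tag{16}$$

Define $n_-=m_-+w$ and $n_+=m_+-w$. Equations (3) and (16) combine into

$$Lg^\rho=2\,(\xi^2-w'-n_-n_+)\,g^\rho .\tag{17}$$

The shifted quantities obey a minimum principle,

$$n_-(x)=\min_{f(x)=1}\Big\{\int_{-\infty}^x\big[(f'+wf)^2+\xi^2f^2\big]dx'+\sum_{j\in\rho,\ a_j<x}\lambda_jf(a_j)^2\Big\}.\tag{18}$$

Indeed, the minimizer is $u_-/u_-(x)$, and integration by parts gives the value $m_-+w$. The same formula on $(x,\infty)$ gives $n_+$.

Both $n_\pm$ are therefore positive, and neither decreases when repulsive plates are added. Equation (17) then yields

$$\frac{Lg^\rho}{g^\rho}\le\frac{Lg}{g}\tag{19}$$

at every point not occupied by a plate.

For $\ell\ge1$ the right-hand side is negative by Eq. (11). Then $g^\rho$ is strictly concave in $v$ between consecutive plates of $\rho$ and on the two outer half-lines. The same holds for $\log(1+\lambda g^\rho)$ and, by Eq. (15), for $E$.

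*For $\ell\ge1$, each plate therefore has at most one equilibrium position in each of these intervals, and that position is a strict maximum of the energy.* In particular, $E$ has no local minimum in the $N$ positions jointly. This is the first result.

The derivation of Eq. (19) used only the factorization (3). In any background of that form, trapping is excluded for all arrangements of plates once $Lg<0$ is known for the background alone.

### B. Sharpness

For $\ell<1$ the second line of Eq. (10) changes sign, and the conclusion itself fails. *For every $0<\ell<1$ and $\lambda>0$ there is a fixed repulsive plate of finite coupling that traps a plate of coupling $\lambda$.*

The reason is that for $\ell<1$ the reflected waves, of order $e^{-2\ell a}$, decay more slowly than the tail $e^{-2a}$ of the potential. The fixed plate can be placed so that the reflection amplitude changes sign just above zero frequency. The energy of the mobile plate, measured from its value at infinity, is then positive at an intermediate distance and negative farther out. Appendix B gives the proof.

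## VI. Total forces on a pair in the sine-Gordon background

Take $\ell=1$ and $a_{1,2}=c\mp d/2$, with $d>0$. Write $t_j=\tanh a_j$ and $s_j=1-t_j^2$. The Green function is elementary [4]:

$$g(a_j)=\frac{\xi^2+s_j}{2\kappa\xi^2},\qquad G(a_1,a_2)=\frac{e^{-\kappa d}A}{2\kappa\xi^2},\qquad A=(\kappa-t_1)(\kappa+t_2).\tag{20}$$

With $q_j=2\kappa\xi^2/\lambda_j$ and $M_j=\xi^2+q_j$, Eq. (12) becomes

$$E=\int d\mu\,\log\frac{\mathcal P}{M_1M_2},\qquad \mathcal P=(M_1+s_1)(M_2+s_2)-e^{-2\kappa d}A^2 .\tag{21}$$

### A. Rigid displacement

At fixed $d$ put $C=\cosh d$, $S=\sinh d$ and

$$z=\tfrac12\operatorname{sech}a_1\operatorname{sech}a_2=\frac1{\cosh2c+C},\qquad 0<z\le z_0=\frac1{1+C}.\tag{22}$$

The addition formulas give $t_2-t_1=2zS$ and $1-t_1t_2=2zC$. Consequently

$$s_1+s_2=4zC-4z^2S^2,\qquad s_1s_2=4z^2,\qquad A=\xi^2+2z(C+\kappa S).$$

Let $B=(\kappa+t_1)(\kappa-t_2)=\xi^2+2z(C-\kappa S)$. Then $AB=(\xi^2+s_1)(\xi^2+s_2)$, and

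$$\mathcal P=q_1q_2+q_1(\xi^2+s_2)+q_2(\xi^2+s_1)+\Psi(z),\qquad \Psi=A\,(B-e^{-2\kappa d}A).\tag{23}$$

The quadratic polynomial $\Psi$ is strictly concave:

$$\Psi''=16\,(C+\kappa S)\,e^{-\kappa d}\,(C\sinh\kappa d-\kappa S\cosh\kappa d)<0,\tag{24}$$

because $\tanh\kappa d<\kappa\tanh d$ for $\kappa>1$.

To evaluate its slope at $c=0$, set $t=\tanh(d/2)$ and $s=1-t^2$. Then

$$\tfrac12z_0\Psi'(z_0)=\xi^2(1-3t^2)+s^2-\varphi,\qquad \varphi=e^{-2\kappa d}(\kappa+t)^2(1+t^2+2\kappa t).\tag{25}$$

The condition $t^2\le1/3$ is equivalent to $\cosh d\le2$. Appendix C shows that

$$\Psi'(z_0)>0\qquad\text{for all }\xi>0\text{ when }\cosh d\le2.\tag{26}$$

**Narrow pairs with arbitrary couplings.** Introduce the coordinate $u=\int_0^cz^3\,dc'$. Since $\partial_cz=-(t_1+t_2)z$, the operator $\partial_u^2$ is a positive multiple of $\mathcal L=\partial_c^2+3(t_1+t_2)\partial_c$. Direct differentiation gives

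$$\mathcal Ls_j=-2s_j(1+3t_1t_2),\qquad \mathcal Lz=-z\,[2(t_1+t_2)^2+s_1+s_2]<0 .\tag{27}$$

Suppose $\cosh d\le2$. Then $t_1t_2\ge-t^2\ge-1/3$, so $\mathcal Ls_j\le0$. By Eqs. (24) and (26), $\Psi'>0$ on $(0,z_0]$, and hence

$$\mathcal L\Psi=\Psi''(\partial_cz)^2+\Psi'\,\mathcal Lz<0 .$$

Equation (23) now shows that $\mathcal P$, and with it $E$, is strictly concave in $u$. *No rigid pair with $\cosh d\le2$ is trapped.*

**Identical plates at any separation.** Let $\lambda_1=\lambda_2=\lambda$ and $M_1=M_2=M$. Now $\mathcal P$ depends on $c$ only through $z$. It is strictly concave in $z$, since $s_1+s_2$ is concave and $\Psi$ is strictly concave. Thus $E$ is strictly concave on $(0,z_0]$.

By Sec. IV, $E$ exceeds its limit at $z\to0$, so it increases for small $z$. Its shape is therefore decided by one number,

$$J=\tfrac12z_0\,\partial_zE\big|_{z_0}=\int d\mu\,\frac{M(1-3t^2)+s^2-\varphi}{\mathcal P_0},\tag{28}$$

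where $\mathcal P_0=(M+s)^2-e^{-2\kappa d}(\kappa+t)^4$ is the value of $\mathcal P$ at $c=0$.

Appendix C proves that $J$ has exactly one zero $d_*$, that it is positive for $d<d_*$ and negative for $d>d_*$, and that $d_*$ obeys Eq. (2). This gives all the equilibria.

- For $d\le d_*$, the only equilibrium is the maximum at $c=0$. At every $c\ne0$ the total force drives the pair away from the kink.
- For $d>d_*$, the point $c=0$ is a strict local minimum. There are exactly two other equilibria, which are maxima at opposite values of $c$.

The trapped state is only metastable, because $E>E^{\rm hom}$. This completes the third result.

### B. Change of separation

Write $\Delta=1-\mathcal R$, with

$$\mathcal R=\frac{\lambda_1\lambda_2\,G(a_1,a_2)^2}{[1+\lambda_1g(a_1)][1+\lambda_2g(a_2)]}\in(0,1).$$

For the background alone, $m_\mp(x)=\kappa-\operatorname{sech}^2x/(\kappa\mp\tanh x)$. Equation (16) gives

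$$\partial_{a_1}\log\mathcal R=h(a_1),\qquad \partial_{a_2}\log\mathcal R=-k(a_2),\qquad h=\frac{2m_-+\lambda_1}{1+\lambda_1g},\quad k=\frac{2m_++\lambda_2}{1+\lambda_2g}.\tag{29}$$

Here $h>0$ for $x\le0$, while $k$ is positive and increasing for $x\ge0$.

We first show that *the interaction force is attractive for all $c$ and $d$ whenever $|\lambda_1^{-1}-\lambda_2^{-1}|\le1$.* This proves the attraction found numerically in Ref. [4]. It suffices to show that $h(a_1)+k(a_2)>0$, since $\mathcal R$ then decreases with $d$ at fixed $c$.

The inequality is clear if $a_1\le0\le a_2$. If $0\le a_1<a_2$, put $\sigma=1/g(a_1)$. Then

$$h(a_1)+k(a_2)\ge h(a_1)+k(a_1)=\sigma\Big[2+\frac{g'(a_1)}{g(a_1)}\Big(\frac1{\sigma+\lambda_1}-\frac1{\sigma+\lambda_2}\Big)\Big]>0,$$

because $|g'/g|<2$ by Eq. (20). The remaining case follows by reflection.

Now consider the complete energy of identical plates at $c=0$. For $\ell=1$ we have $v(a_j)=t_j$, so Sec. V gives $\partial_{t_j}^2\log D<0$. For $a_1<0<a_2$ the mixed derivative is positive:

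$$\partial_{a_1}\partial_{a_2}\log D=\frac{h(a_1)\,k(a_2)\,\mathcal R}{(1-\mathcal R)^2}>0 .$$

Along the line $(t_1,t_2)=(-t,t)$, both $\log\mathcal P_0$ and $E$ are therefore strictly concave in $t\in(0,1)$.

At $t=0$ one finds $\partial_t\mathcal P_0=4\kappa^3\xi^2>0$. By monotone convergence, $\partial_tE>0$ for small $t$. For $\cosh d\ge2$, Eq. (C2) gives $\mathcal P_0>M^2$, so $E>0$ there. Since $E\to0$ as $t\to1$, the energy has exactly one maximum.

*The total force is attractive below this separation and repulsive above it.* This is the fourth result.

In $1+1$ dimensions the reversal can be seen explicitly. For fixed $c$ and $d\to\infty$, Ref. [4] gives

$$E_{\rm int}=\tfrac12e^{-d/2}\big[\sqrt{\beta_1+\beta_2}-\sqrt{\beta_1}-\sqrt{\beta_2}\,\big]+o(e^{-d/2}),\qquad \beta_{1,2}=\frac{4\lambda_{1,2}\,e^{\pm2c}}{2+\lambda_{1,2}} .$$

The one-plate terms in Eq. (14) are $\int d\mu\log(1+s_j/M_j)$. Rescale $\xi$ by $\sqrt{s_j}$ and use $M_j\ge\xi^2(1+2/\lambda_j)$ to apply dominated convergence. Each term is then asymptotic to $\tfrac12e^{-d/2}\sqrt{\beta_j}$, and

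$$E=\tfrac12e^{-d/2}\sqrt{\beta_1+\beta_2}+o(e^{-d/2}).\tag{30}$$

The self-energies are of the same order as the interaction, and they reverse its sign.

## VII. Renormalized planar plates

In $3+1$ dimensions the one-plate force depends on the cutoff [3]. For $\ell=1$ this dependence can be isolated exactly. At large $\xi$,

$$\log\mathcal D=\sum_j\frac{s_j}{M_j}+O(\xi^{-6}),$$

so the divergent part of $E$ is $(8\pi^2)^{-1}\log\Lambda\sum_j\lambda_js_j$. It is removed by a local counterterm on each plate, proportional to $1-U(a_j)=2s_j$. This leaves

$$E_{\rm ren}=\sum_j\nu_js_j+\frac1{4\pi^2}\int_0^\infty d\xi\,\xi^2\Big[\log\mathcal D-\sum_j\frac{s_j}{M_j}\Big],\tag{31}$$

which converges at both ends. The constant $\nu_j$ is a physical parameter: far from the kink, the energy of plate $j$ alone is $\nu_js_j+o(s_j)$.

For a plate of coupling $\lambda$, with $M=\xi^2(1+2\kappa/\lambda)$, define

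$$\nu_-=\frac1{4\pi^2}\int_0^\infty\frac{\xi^2\,d\xi}{M(M+1)},\qquad \nu_+=\nu_-+\frac1{4\pi^2}\int_0^1\frac{\xi^2\,d\xi}{M+1}.\tag{32}$$

In the rest of this section $t=\tanh a$ and $s=1-t^2$ refer to this plate. If it is alone,

$$\partial_sE_{\rm ren}=\nu-\frac1{4\pi^2}\int_0^\infty\frac{\xi^2s\,d\xi}{M(M+s)} .$$

This decreases with $s$ and equals $\nu-\nu_-$ at $s=1$. *An isolated plate is trapped, at the centre of the kink, if and only if $\nu<\nu_-$.*

With other plates present, Eq. (17) gives

$$\partial_t^2\log(1+\lambda g^\rho)\le\frac{\lambda\,\partial_t^2g^\rho}{1+\lambda g^\rho}=\frac{2\lambda}{s^2}\,\frac{\xi^2-s-n_-n_+}{n_-+n_++\lambda}.$$

The right-hand side is negative for all $\xi$. For $\xi\ge1$ it decreases with each of $n_\pm$. It is then at most its value without other plates, namely $-2/(M+s)\le-2/(M+1)$.

Inserting these bounds into Eq. (31), with $\partial_t^2s=-2$, shows that $E_{\rm ren}+(\nu-\nu_+)t^2$ is strictly concave in $t$. *If $\nu\ge\nu_+$, no arrangement of other plates can trap the plate.*

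## VIII. Conclusions

Keeping the self-energies changes the mechanics suggested by the relative $TGTG$ formula. In $1+1$ and $2+1$ dimensions, and at any cutoff in $3+1$, the sine-Gordon and $\phi^4$ kinks cannot hold a freely moving plate. Within the Pöschl–Teller family, the sine-Gordon index $\ell=1$ is exactly the borderline for this statement. The sine-Gordon kink does hold a rigid pair of identical plates, precisely when the pair is wider than $d_*$. In the renormalized planar theory, trapping depends on one surface constant per plate.

We have not classified rigid pairs with unequal couplings and $\cosh d>2$. In the renormalized planar theory we have not treated rigid pairs, nor the range $\nu_-\le\nu<\nu_+$ with several plates. As in Ref. [4], the background is fixed and the theory is quadratic, so the recoil of the kink is not included.

## Appendix A: Verification of the Green function

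Write $Z=\cosh T\operatorname{sech}x\operatorname{sech}y+\tanh x\tanh y$. Differentiation gives

$$Z_T^2-Z_x^2=(Z^2-1)\operatorname{sech}^2x,\qquad Z_{TT}-Z_{xx}=2Z\operatorname{sech}^2x .$$

By Legendre's equation, $F=P_\ell(Z)$ satisfies

$$F_{TT}-F_{xx}=\ell(\ell+1)\operatorname{sech}^2x\;F .$$

On the lines $T=|x-y|$ one has $F=1$, and hence $F_T+\operatorname{sgn}(x-y)F_x=0$.

Let $I(x)$ be the integral in Eq. (5). For $x\ne y$, differentiate twice in $x$ and integrate the term $F_{TT}$ twice by parts. The boundary terms cancel by the last relation, leaving $I''=(U+\xi^2)I$. At $x=y$ the function $I$ is continuous and $I'$ jumps by $-1$.

Laplace's integral for $P_\ell$ [12] gives $P_\ell(\cosh T)\le e^{\ell T}$. Since $\kappa>\ell$, the integrals converge and $I$ decays at both infinities. Thus $I=G$.

## Appendix B: Trapping for $\ell<1$

Fix $0<\ell<1$ and $\lambda>0$. We first take the fixed plate to be a Dirichlet wall at $b$, with diagonal Green function $g^b(a)=g(a)-G(a,b)^2/g(b)$. Up to a constant, the energy of the mobile plate at $a>b$ is

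$$V_b(a)=\int d\mu\,\log(1+X),\qquad X=\frac{\lambda\,[g^b(a)-1/2\kappa]}{1+\lambda/2\kappa}.$$

Put $\zeta(x)=1/(1+e^{2x})$. Two solutions of the background equation are [12]

$$f(x)=e^{-\kappa x}\,{}_2F_1(-\ell,\ell+1;1+\kappa;\zeta),\qquad \tilde f(x)=e^{\kappa x}H(\kappa,\zeta),$$

where $H={}_2F_1(-\ell,\ell+1;1-\kappa;\zeta)$ is used only for $\kappa<1$. In both series every term after the first is negative. The first series therefore increases with $\kappa$, and for $\kappa\ge\ell$,

$$(1-\zeta)^\ell\le e^{\kappa x}f\le1 .\tag{B1}$$

For $\kappa<1$ one has $g^b=f(\tilde f+rf)/2\kappa$, with $r=-\tilde f(b)/f(b)$. Fix $\kappa_1\in(\ell,1)$. Uniformly for $\ell\le\kappa\le\kappa_1$,

$$g^b(a)-\frac1{2\kappa}=\frac{r(\kappa)}{2\kappa}\,e^{-2\kappa a}+O(e^{-2a}),\qquad a\to\infty .\tag{B2}$$

For $\kappa\ge\kappa_1$ and any fixed $\vartheta\in(\ell,\kappa_1)$,

$$-C_1e^{-2\kappa(a-b)}\le g^b(a)-\frac1{2\kappa}\le C_1\kappa^{-3}e^{-2\vartheta a},\tag{B3}$$

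where constants $C_i>0$ are independent of $a$ and $\kappa$. The lower bound follows from $G(a,b)=g(b)f(a)/f(b)$ and Eqs. (7) and (B1). The upper bound follows from $g^b\le g$, Eq. (6) and $\Phi(Y)-1\le\text{const}\cdot\min(Y,Y^\vartheta)$.

The function $H$ is strictly decreasing in both $\kappa$ and $\zeta$. It equals $1$ at $\zeta=0$. It tends to $-\infty$ as $\zeta\to1$, since its $n$th coefficient is asymptotic to a negative multiple of $n^{\kappa-1}$. There is thus a unique $b_*$ with $H(\ell,\zeta(b_*))=0$.

For $b=b_*$ we have $r>0$ on $(\ell,1)$. Choose $\kappa_0\in(\ell,\kappa_1)$. The measure gives positive weight to $\ell<\kappa<\kappa_0$, so Eqs. (B2) and (B3) imply, for large $a$,

$$V_{b_*}(a)\ge C_2e^{-2\kappa_0a}-C_3e^{-2\kappa_1a}>0 .$$

Fix one such point $a'$. The function $g^b(a')$ is continuous and monotone in $b$. By monotone convergence, $V_b(a')>0$ persists for some $b$ slightly larger than $b_*$.

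For this $b$ we have $r(\ell)<0$. Choose new numbers $\ell<\kappa_0<\vartheta<\kappa_1$ such that $r<0$ on $[\ell,\kappa_1]$. Using $\log(1+X)\le X$, we obtain for large $a$

$$V_b(a)\le-C_4e^{-2\kappa_0a}+C_5e^{-2\vartheta a}<0 .$$

Fix such a point $a''>a'$.

Finally, replace the wall by a plate of finite coupling $\lambda_0$. Its diagonal Green function,

$$g(a)-\frac{\lambda_0G(a,b)^2}{1+\lambda_0g(b)},$$

decreases to $g^b(a)$ as $\lambda_0\to\infty$. For large $\lambda_0$ the corresponding energy therefore satisfies $V(a')>0>V(a'')$. By dominated convergence, $V$ is continuous and tends to zero at infinity. It attains a negative minimum in $(a',\infty)$, which is the required trap.

## Appendix C: The threshold for a rigid pair

Here $t=\tanh(d/2)$ and $s=1-t^2$. We use

$$e^{-d}=\frac{1-t}{1+t},\qquad d>2t,\qquad \partial_td=\frac2s,\qquad \varphi\big|_{\kappa=1}=s^2 .$$

### 1. Separations with $\cosh d\le2$

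The right-hand side of Eq. (25) vanishes at $\kappa=1$. To prove Eq. (26), it suffices to show that $\partial_\kappa\varphi/2\kappa<1-3t^2$.

Put $\eta=t(\kappa+t)$, so that $1+t^2+2\kappa t=s+2\eta$. Then

$$\frac{\partial_\kappa\varphi}{2\kappa}=e^{-2\kappa d}\Big(1+\frac t\kappa\Big)\big[s+3\eta-d(\kappa+t)(s+2\eta)\big]<e^{-2\kappa d}\Big(1+\frac t\kappa\Big)p(\eta),$$

where $p(\eta)=s+(1+2t^2)\eta-4\eta^2$. If $p(\eta)\le0$ we are done.

Otherwise $p>0$ on $[0,\eta]$, by concavity. Wherever $p'>0$ on this interval, $p\ge s\ge2/3$ and $p'\le5/3$. Thus $p'<4p$ throughout, and $e^{-4\eta}p(\eta)$ is decreasing there.

With $\eta_0=t(1+t)$ we also have $e^{-2\kappa d}\le e^{-2d}e^{-4(\eta-\eta_0)}$. Therefore

$$\frac{\partial_\kappa\varphi}{2\kappa}<e^{-2d}(1+t)\,p(\eta_0)=1-3t^2-2t(s^2-t^2)<1-3t^2,$$

since $s\ge2/3>t$. This proves Eq. (26). Because $M>\xi^2$, it also gives $J>0$ for $\cosh d\le2$.

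### 2. Separations with $\cosh d\ge2+\lambda/(\lambda+2)$

The definition of $\varphi$ gives $\varphi\ge s^2e^{-2d(\kappa-1)}$. Also $sd=2d/(1+\cosh d)\le1$, since $\cosh d\ge1+d^2/2$. Hence

$$s^2-\varphi\le2d\,s^2(\kappa-1)\le s\,\xi^2 .\tag{C1}$$

Since $3t^2-1=s(\cosh d-2)$, the numerator in Eq. (28) is at most $s[\xi^2-M(\cosh d-2)]$. This is negative, because $M>\xi^2(\lambda+2)/\lambda$. Thus $J<0$.

### 3. Uniqueness of the zero

Write

$$\mathcal P_0=M^2+2Ms+s^2(1-e^{-\Theta}),\qquad \Theta=\int_1^\kappa\Big(2d-\frac4{\kappa'+t}\Big)d\kappa' .\tag{C2}$$

For $\cosh d\ge2$ one has $d(1+t)\ge(1+1/\sqrt3)\log(2+\sqrt3)>2$, so $\Theta>0$.

It remains to study $2\le\cosh d\le3$, that is, $t_0\le t\le1/\sqrt2$ with $t_0=1/\sqrt3$. Split $J=\int d\mu\,(I_+-I_-)$, where

$$I_+=\frac{s^2-\varphi}{\mathcal P_0},\qquad I_-=\frac{M(3t^2-1)}{\mathcal P_0}.$$

By Eqs. (C1) and (C2), both are at most $1/(M+1)$, which is integrable. We show below that both are non-negative, so $J$ is continuous.

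*The denominator.* Differentiation gives

$$0\le\partial_t\Theta\le(\kappa-1)\Big(\frac4s+\frac4{(1+t)^2}\Big)=\frac{8(\kappa-1)}{s(1+t)} .$$

Hence $\mathcal P_0/s^2$ increases with $t$. On the other hand, $M\ge2(\kappa-1)$ gives

$$\partial_t\mathcal P_0\le-4tM+8(1-t)(\kappa-1)\le4M(1-2t)<0 .$$

It follows that $I_-/(3t^2-1)$ increases with $t$.

*The numerator of $I_+$.* Write $s^2-\varphi=s^2(1-e^{-\Gamma})$, with

$$\Gamma=\int_1^\kappa\gamma\,d\kappa',\qquad \gamma=2d-\frac2{\kappa'+t}-\frac{2t}{1+t^2+2\kappa't}.$$

Define $\gamma_0(t)=2d-\frac2{1+t}-\frac12$. Then

$$\gamma\ge\gamma_0,\qquad \partial_t\gamma\le\gamma_0'=\frac4s+\frac2{(1+t)^2}.$$

On our interval $6\le\gamma_0'\le9$, and $\gamma_0(t_0)=2\log(2+\sqrt3)+\sqrt3-\tfrac72>0.8$. Thus $\Gamma>0$ and $I_+>0$, and

$$\partial_t\log(1-e^{-\Gamma})=\frac{\partial_t\Gamma}{e^\Gamma-1}\le\frac{\gamma_0'}{\gamma_0}.$$

Since $\mathcal P_0/s^2$ increases, $I_+/\gamma_0$ is non-increasing in $t$.

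*Comparison.* Put $\epsilon=t-t_0$, so that $0\le\epsilon<0.13$ and $3t^2-1\le6t\epsilon$. Then

$$6t\gamma_0-(3t^2-1)\gamma_0'\ge6t\,(0.8+6\epsilon-9\epsilon)>0 .$$

Hence $(3t^2-1)/\gamma_0$ is strictly increasing. Combining the three monotonicity statements, the ratio $\int I_+\,d\mu\big/\int I_-\,d\mu$ is strictly decreasing for $t_0<t\le1/\sqrt2$.

Therefore $J$ has at most one zero in this interval. By the first two subsections it has exactly one, it changes sign there from positive to negative, and the zero satisfies Eq. (2).
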